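\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Inj}{\mathfrak{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}
\def\<{\langle}
\def\>{\rangle}

\title[Vector-valued James spaces]{Bernstein numbers and superstrict singularity in vector-valued James spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $n$th Bernstein numbers of the inclusion $J_p\to J_q$ of real James spaces and of its adjoint are both shown to equal $n^{1/q-1/p}$. For complex scalars this formula holds for all $n$ and all $q>p$ if and only if $p\le2$. It is also shown that an arbitrary operator $T:X\to Y$ is superstrictly singular exactly when the induced operator $J_p(X)\to J_q(Y)$ is, and likewise for the adjoints. The pairs of James--Orlicz spaces with this property are characterized.
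\end{abstract}

\maketitle

\section{Introduction}

Let $T:X\to Y$ be an operator between real or complex Banach spaces.
\begin{enumerate}
\item Its \emph{Bernstein numbers} are
\[
b_n(T)=\sup_{Z\subset X,\ \dim Z=n}\ \inf_{z\in Z,\ \|z\|=1}\|Tz\|.
\]
They satisfy $b_n(ATB)\le\|A\|\,b_n(T)\,\|B\|$.
\item $T$ is \emph{superstrictly singular} (or finitely strictly singular) if $b_n(T)\to0$.
\item $T$ is \emph{superstrictly cosingular} if $b_n(T^*)\to0$; see \cite{P,FHR} for the equivalent definition by quotients.
\end{enumerate}
Both classes are closed operator ideals that contain the compact operators.

By a \emph{symmetric norm} $E$ we mean a norm on the finitely supported scalar sequences that depends only on the decreasing rearrangement of the moduli, with $\|e_1\|_E=1$. We put $\phi_E(m)=\|e_1+\dots+e_m\|_E$. The \emph{James space} $J_E(X)$ (compare \cite{BHO}) is the completion of the finitely supported $X$-valued sequences in the norm
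\[
\|x\|_{J_E}=\sup\Big\{\big\|\big(\|x_{i_j}-x_{i_{j-1}}\|\big)_{j=1}^m\big\|_E:\ i_0<\dots<i_m,\ m\in\NN\Big\}.
\]
For $E=\ell^p$, $1\le p\le\infty$, we write $J_p(X)$, and we omit $X$ when it is the scalar field. Thus $J_p$ is the usual James space, and $\|x\|_{J_\infty}$ is the diameter of the range of $x$.

Chalendar, Fricain and Timotin \cite{CFT}, and independently Popov and Troitsky (see the joint paper \cite{CFPTT}), proved that the inclusion $\Inj_{p,q}:J_p\to J_q$ is superstrictly singular for $p<q$. Their proof gives $b_n(\Inj_{p,q})=O(n^{1/q-1/p})$. It rests on the zigzag lemma, found earlier by Voigt \cite{V}: an $n$-dimensional subspace of real $c_0$ contains a unit vector with $n$ alternating coordinates $\pm1$. For the real summation operator $\ell^1\to\ell^\infty$, a close relative of $\Inj_{1,\infty}$, Lef\`evre \cite{L} found $b_n=1/(2n-1)$. Its other $s$-numbers are studied in \cite{BKLM}, whose arXiv version states the same value for the dual (Mityagin) numbers.

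We strengthen the theorem of \cite{CFT,CFPTT} in two ways. The first (Theorem~\ref{th:exact}) is the exact formula
\begin{equation}\label{eq:exact}
b_n(\Inj_{p,q})=b_n(\Inj_{p,q}^*)=n^{1/q-1/p},\qquad 1\le p<q\le\infty,
\end{equation}
for real scalars, and for complex scalars when $p\le2$, together with a version for every finite-dimensional $X$. The value of $b_n(\Inj_{p,q})$ for real scalars is a short step from the zigzag lemma; the substance lies in the adjoint and in the complex and vector-valued cases. For complex scalars and any $p>2$, $n\ge2$, formula \eqref{eq:exact} is false for large $q$ (Proposition~\ref{pr:complex}).

The second (Theorem~\ref{th:op}) replaces the scalars by an arbitrary operator. If $T:X\to Y$ is superstrictly singular, or superstrictly cosingular, then so is the induced operator $J_p(X)\to J_q(Y)$. The same holds for $J_E(X)\to J_F(Y)$ under a simple condition on $E$ and $F$. This condition is necessary for both properties when $E$ is an Orlicz norm, and for superstrict singularity when $E$ has finite concavity. It is not necessary in general (Proposition~\ref{pr:exotic}). We do not determine the complex Bernstein numbers exactly for $p>2$, and we have no criterion covering every symmetric norm $E$.

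There are two tools. Lemma~\ref{le:cut} is a nonlinear, vector-valued zigzag lemma, proved with the Borsuk--Ulam theorem. Lemma~\ref{le:max} deals with a maximum of seminorms, and is proved by concentration of measure.

\section{Main results}

Let $J_E^N(X)$ consist of the sequences with $x_i=0$ for $i>N$. The union of these subspaces is dense. Hence an upper bound for the Bernstein numbers of a coordinatewise operator $J_E(X)\to J_F(Y)$, or of its adjoint, follows from the same bound for all the restrictions $J_E^N(X)\to J_F^N(Y)$, or for their adjoints. For the operator, perturb a basis of the given subspace. For the adjoint, note that $\|f|J_E^N(X)\|$ increases to $\|f\|$, uniformly on compact sets of functionals $f$.

\subsection*{Exact values}

For a finite sequence $y=(y_1,\dots,y_m)$ in $X$ put
\[
\rad(y)=\inf_{c\in X}\max_i\|y_i-c\|,\qquad
v_p(y)=\max_{i_0<\dots<i_l}\Big(\sum_{j=1}^l\|y_{i_j}-y_{i_{j-1}}\|^p\Big)^{1/p}.
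\]
The first tool is proved in Section~\ref{se:proof}.

\begin{Lem}\label{le:cut}
Let $X$ be a real normed space of dimension $d$, let $n>(k-1)d$, and let $G:S^{n-1}\to X^N$ be continuous and odd. Then there are a value $x$ of $G$ and indices $1=i_0\le i_1\le\dots\le i_k=N$ such that
\[
\rad\big((x_i)_{i_{j-1}\le i\le i_j}\big)=\rad(x),\qquad j=1,\dots,k.
\]
\end{Lem}

Allowing nonlinear maps gives access to the adjoint. The next lemma is an elementary form of the duality of variational eigenvalues of Tudisco and Zhang \cite{TZ}.

\begin{Lem}\label{le:odd}
Let $T:Z\to Z'$ be an operator between real Banach spaces. If every continuous odd map $S^{n-1}\to Z$ has a value $x$ with $\|Tx\|\le b\|x\|$, then $b_n(T)\le b$ and $b_n(T^*)\le b$. For complex spaces the same holds with $S^{2n-1}$ in place of $S^{n-1}$.
\end{Lem}

\begin{proof}
The bound for $T$ follows by considering injective linear maps. Suppose that $\|T^*f\|>b$ on the unit sphere $S$ of an $n$-dimensional subspace. For each $f\in S$ there is $x$ in the unit ball $B_Z$ with $\re f(Tx)>b$, and the same $x$ works in a neighbourhood of $f$. A partition of unity gives a continuous $G_0:S\to B_Z$ with $\re f(TG_0(f))>b$. The odd map $G(f)=\frac12(G_0(f)-G_0(-f))$ has the same properties. So $\|TG(f)\|>b\ge b\|G(f)\|$ for all $f\in S$, contrary to the hypothesis.
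\end{proof}

\begin{Thm}\label{th:exact}
Let $X$ be a real or complex normed space of finite dimension $d\ge1$, let $1\le p<q\le\infty$, and let $\Inj:J_p(X)\to J_q(X)$ be the inclusion. Put $k=\lceil n/d\rceil$. Then $b_n(\Inj)$ and $b_n(\Inj^*)$ lie between $k^{1/q-1/p}$ and $2k^{1/q-1/p}$. Moreover,
\[
b_n(\Inj)=b_n(\Inj^*)=k^{1/q-1/p}
\]
in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $X=\RR$;
\item $X$ is a Hilbert space (for instance $\CC$) and $p\le2$;
\item $p=1$.
\end{enumerate}
\end{Thm}

\begin{proof}
A sequence $x\in J_p^k(X)$ has at most $k$ nonzero increments along any increasing set of indices, so $\|x\|_{J_p}\le k^{1/p-1/q}\|x\|_{J_q}$. The map
\[
x\mapsto(x_1-x_{k+1},\dots,x_k-x_{k+1},0,0,\dots)
\]
is a contractive projection of $J_q(X)$ onto $J_q^k(X)$. The identity of $J_p^k(X)$, a space of dimension $kd\ge n$, therefore factors as $A\Inj B$ with $\|A\|\|B\|\le k^{1/p-1/q}$. This gives both lower bounds.

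Put $\kappa=1$ in cases (a)--(c) and $\kappa=2$ otherwise. We claim that
\begin{equation}\label{eq:rad}
2\rad(y)\le\kappa\,v_p(y)
\end{equation}
for every finite sequence $y$ in $X$. This is clear for $\kappa=2$ and in case (a). In case (c), take as centre the point that halves the length of the polygonal line through the $y_i$.

In case (b), let $c$ be an optimal centre. It is a convex combination $\sum\alpha_iy_i$ of points with $\|y_i-c\|=\rad(y)$, since otherwise a small move towards the convex hull of these points would decrease $\max_i\|y_i-c\|$. Put $s_i=v_2(y_1,\dots,y_i)^2$ and $A_i=\alpha_1+\dots+\alpha_i$. Since $\|y_l-y_i\|^2\le s_l-s_i$ for $i<l$,
\begin{align*}
\rad(y)^2&=\sum_i\alpha_i\|y_i-c\|^2=\sum_{i<l}\alpha_i\alpha_l\|y_l-y_i\|^2\\
&\le\sum_hA_h(1-A_h)(s_{h+1}-s_h)\le\tfrac14v_2(y)^2\le\tfrac14v_p(y)^2.
\end{align*}
This proves \eqref{eq:rad}.

Now let $X$ be real and let $G:S^{n-1}\to J_p^N(X)$ be continuous and odd. Regard $J_p^N(X)$ as a subspace of $X^{N+1}$. As $n>(k-1)d$, Lemma~\ref{le:cut} gives a value $x$ of $G$ with $k$ consecutive pieces, each of radius $\rad(x)\ge\frac12\|x\|_{J_\infty}$. Applying \eqref{eq:rad} to the pieces, we get $\|x\|_{J_p}^p\ge k(\|x\|_{J_\infty}/\kappa)^p$. Hence
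\[
\|x\|_{J_q}\le\|x\|_{J_\infty}^{1-p/q}\|x\|_{J_p}^{p/q}\le\kappa\,k^{1/q-1/p}\|x\|_{J_p},
\]
and Lemma~\ref{le:odd} gives both upper bounds. For complex $X$ use the underlying real space and the inequality $2n>(k-1)2d$.
\end{proof}

Read \cite{R} constructed a strictly singular operator without nontrivial closed invariant subspaces, and it is shown in \cite{CFT,CFPTT} to be superstrictly singular.

\begin{Cor}
Read's operator is also superstrictly cosingular.
\end{Cor}

\begin{proof}
By \cite{R}, it is a compact perturbation of $0\oplus W$, where $W$ is a shift on $(\bigoplus_iJ_{p_i})_{\ell^2}$ with entries $\beta_i\Inj_{p_i,p_{i+1}}$, $p_i<p_{i+1}$ and $\beta_i\to0$. Thus $W$ is a norm limit of finite sums of operators that factor through the inclusions $\Inj_{p_i,p_{i+1}}$. These are superstrictly cosingular by Theorem~\ref{th:exact}.
\end{proof}

\subsection*{Arbitrary operators}

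Pairs of indices $(s_j,t_j)$ are called \emph{nonoverlapping} if $s_1<t_1\le s_2<t_2\le\cdots$. The \emph{number of $\epsilon$-jumps} of a sequence $(y_t)$ in a normed space is the largest number of nonoverlapping pairs with $\|y_{t_j}-y_{s_j}\|\ge\epsilon$. The second tool is also proved in Section~\ref{se:proof}.

\begin{Lem}\label{le:max}
For all $\epsilon>0$ and $m,K\in\NN$ there is $n$ with the following property. Let $Z$ be an $n$-dimensional normed space, let $N$ be arbitrary, and let $\rho_1,\dots,\rho_N$ be seminorms on $Z$ with $\rho_t(z)\le\|z\|$. Suppose that
\begin{enumerate}[\rm(a)]
\item for each $t$, every $m$-dimensional subspace of $Z$ contains a unit vector $z$ with $\rho_t(z)\le\epsilon$;
\item for $\|z\|\le1$, the sequence $(\rho_t(z))_t$ has at most $K$ $\epsilon$-jumps.
\end{enumerate}
Then there is a unit vector $z\in Z$ with $\max_t\rho_t(z)\le12\epsilon$.
\end{Lem}

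From now on $E$ and $F$ are symmetric norms with $\|\cdot\|_F\le C\|\cdot\|_E$ and $\phi_E(m)\to\infty$. The last assumption only excludes the case in which both norms are equivalent to the supremum norm. Put
\[
\omega(\delta)=\sup\{\|a\|_F:\ \|a\|_E\le1,\ \|a\|_\infty\le\delta\},
\]
and write $F\ll E$ if $\omega(\delta)\to0$ as $\delta\to0$. For $E=\ell^p$ and $F=\ell^q$, $p<q$, this holds because $\omega(\delta)\le\delta^{1-p/q}$.

An \emph{Orlicz function} is a convex, strictly increasing function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$ and $\Phi(1)=1$. The unit ball of the Orlicz norm $\ell^\Phi$ is given by $\sum\Phi(|a_i|)\le1$. The norm $E$ has \emph{finite concavity} if, for some $s,C<\infty$, all finite families $(a^j)$ satisfy $(\sum_j\|a^j\|_E^s)^{1/s}\le C\|(\sum_j|a^j|^s)^{1/s}\|_E$.

\begin{Thm}\label{th:op}
Let $T:X\to Y$ be a nonzero operator between Banach spaces, and define $\widetilde T:J_E(X)\to J_F(Y)$ by $\widetilde Tx=(Tx_i)_i$.
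\begin{enumerate}[\rm(i)]
\item Suppose that $F\ll E$. Then $\widetilde T$ is superstrictly singular if and only if $T$ is, and $\widetilde T$ is superstrictly cosingular if and only if $T$ is.
\item Suppose that $F\ll E$ fails. If $E$ is an Orlicz norm, then $\widetilde T$ has neither property. If $E$ has finite concavity, then $\widetilde T$ is not superstrictly singular.
\end{enumerate}
\end{Thm}

We shall use the following approximation of $x\in J_E^N(X)$ by a step sequence $x^\delta$. Put $x^\delta_t=0$ for $t>N$. For $t=N,\dots,1$ put $x^\delta_t=x^\delta_{t+1}$ if $\|x_t-x^\delta_{t+1}\|\le\delta$, and $x^\delta_t=x_t$ otherwise. Then $\|x_t-x_t^\delta\|\le\delta$, and $x_t^\delta=x_{\tau(t)}$ for a nondecreasing function $\tau$. The nonzero differences $x^\delta_t-x^\delta_{t+1}$, which we call the \emph{steps} of $x^\delta$, have norm greater than $\delta$. They are increments of $x$ over nonoverlapping pairs.

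\begin{proof}[Proof of Theorem~\ref{th:op}\,{\rm(i)}]
The ``only if'' statements hold because $T$ factors through $\widetilde T$ by the first coordinate. For the converses assume $\|T\|=1$ and fix $\epsilon>0$. No constant below depends on $N$.

Suppose that $b_m(T)\le\epsilon$. On $J_E^N(X)$ the seminorms $\rho_t(x)=\|Tx_t\|$ satisfy condition (a) of Lemma~\ref{le:max}, since $x\mapsto x_t$ is a contraction. If $\|x\|_{J_E}\le1$ and $(\rho_t(x))$ has $K$ $\epsilon$-jumps, then $\epsilon\phi_E(K)\le1$, which bounds $K$. So every subspace of large dimension contains a unit vector $x$ with $\max_t\|Tx_t\|\le12\epsilon$. For this vector $\|\widetilde Tx\|_{J_F}\le\omega(24\epsilon)$. Thus $b_n(T)\to0$ implies $b_n(\widetilde T)\to0$.

Suppose next that $b_m(T^*)\le\epsilon$. For $f\in J_F^N(Y)^*$ and $t\le N$ define $f_t\in Y^*$ by $f_t(v)=f(v\one_{[1,t]})$. Then
\[
\|f_t\|\le\|f\|,\qquad f(y)=\sum_{t=1}^Nf_t(y_t-y_{t+1}).
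\]
The seminorms $\rho_t(f)=\|T^*f_t\|$ satisfy (a). To check (b), let $\|f\|\le1$ and suppose that $\|f_{t_j}-f_{s_j}\|\ge\epsilon$ for $K$ nonoverlapping pairs. For unit vectors $v_j$, the sequence $y=\sum_jv_j\one_{(s_j,t_j]}$ changes value at most $2K$ times, so $\|y\|_{J_F}\le2\phi_F(2K)$. As $f(y)=\sum_j(f_{t_j}-f_{s_j})(v_j)$, we get $K\epsilon\le2\phi_F(2K)$. This bounds $K$, because $\phi_F(l)/l\le\omega(1/l)\to0$.

So every subspace of large dimension contains a unit vector $f$ such that $\|T^*f_t\|\le12\epsilon$ for all $t$. Let $\|x\|_{J_E}\le1$ and $\delta>0$. Then $\|x^\delta\|_{J_E}\le1$. The steps of $x^\delta$ have norm at most $1$, and their number is at most $M(\delta)=\max\{l\ge0:\delta\phi_E(l)\le1\}$. Therefore
\[
|f(\widetilde Tx)|\le\Big|\sum_t(T^*f_t)(x^\delta_t-x^\delta_{t+1})\Big|+\|\widetilde T(x-x^\delta)\|_{J_F}\le12\epsilon M(\delta)+2\omega(\delta).
\]
Choosing first $\delta$ and then $\epsilon$ small, we see that $b_n(T^*)\to0$ implies $b_n(\widetilde T^*)\to0$.
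\end{proof}

In the Orlicz case of (ii) we superpose oscillations at widely separated scales. The idea goes back to the proof by Giesy and James \cite{GJ} that $c_0$ is finitely representable in $J_2$. The other case is the familiar construction with Rademacher functions.

\begin{proof}[Proof of Theorem~\ref{th:op}\,{\rm(ii)}]
As $T\ne0$, the scalar inclusion $\Inj:J_E\to J_F$ factors through $\widetilde T$, and it suffices to treat $\Inj$. There is $c>0$ with $\omega(\delta)>c$ for all $\delta>0$.

Let $E=\ell^\Phi$, and suppose first that $\lim_{t\to0}\Phi(t)/t>0$. Then $\|a\|_1\le C\|a\|_E$ for some $C$. If $\|a\|_1\le C$ and $\|a\|_\infty\le C/m$, then $|a|$ is a convex combination of vectors $(C/m)\one_A$ with $|A|\le m$. Hence $\phi_F(m)/m\ge c/C$ for all $m$. Averaging over permutations gives $\|a\|_F\ge(c/C)\|a\|_1$ for every $a$, so $\Inj$ is an isomorphism.

Suppose now that $\Phi(t)/t\to0$. Then $r=\Phi^{-1}$ is concave and $r(u)/u\to\infty$ as $u\to0$. Given finitely many $a_i>0$ with $\sum\Phi(a_i)\le1$, let $g_a$ be the function on $[0,2]$ whose graph consists of adjacent isosceles tents of height $a_i$ and base $2\Phi(a_i)$, followed by zero. By concavity, $\min\{a_i,a_iu/\Phi(a_i)\}\le r(u)$. Since $g_a$ is the maximum of its tents,
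\[
|g_a(s)-g_a(t)|\le r(|s-t|).
\]
Fix $m$. We choose such vectors $a^1,\dots,a^m$, with $\|a^j\|_F>c$, and numbers $2=u_0>u_1>\dots>u_m>0$, so that $g_j=g_{a^j}$ satisfies
\begin{equation}\label{eq:scales}
|g_j(s)-g_j(t)|\le\frac{r(|s-t|)}{2m}\qquad\text{unless } u_j<|s-t|\le u_{j-1}.
\end{equation}
To do so, first take $a^j$ with $\|a^j\|_\infty\le r(u_{j-1})/(2m)$. Then any small enough $u_j$ works, because $g_j$ is Lipschitz.

Let $g=\sum\lambda_jg_j$ with $\max|\lambda_j|=1$. By \eqref{eq:scales}, $|g(s)-g(t)|\le\frac32r(|s-t|)$, so $\Phi(|g(s)-g(t)|/3)\le|s-t|/2$. Next, take $j$ with $|\lambda_j|=1$. The rising side of the $i$th tent of $g_j$ lies over an interval of length $\Phi(a^j_i)$, and \eqref{eq:scales} forces this length to lie in $(u_j,u_{j-1}]$. Across that interval each of the other functions $g_l$ changes by at most $a^j_i/(2m)$, so $g$ changes by at least $a^j_i/2$.

Let $B\lambda$ list, in order, the values of $\sum\lambda_jg_j$ at all break points of $g_1,\dots,g_m$ and at $0$ and $2$, followed by zeros. We have shown that
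\[
\|B\lambda\|_{J_E}\le3\|\lambda\|_\infty,\qquad\|B\lambda\|_{J_F}\ge\tfrac c2\|\lambda\|_\infty.
\]
By the Hahn--Banach theorem there is $A:J_F\to\ell^\infty_m$ with $\|A\|\le2/c$ such that $A\Inj B$ is the identity. Hence $b_m(\Inj)\ge c/6$ and $b_m(\Inj^*)\ge c/6$ for every $m$.

Finally, let $E$ have finite concavity, with exponent $s$. Fix $m$, put $M=2^m$, and take a nonincreasing $a\ge0$ with $\|a\|_E\le1$, $\|a\|_F>c$ and $a_1\le c/(2M)$. Put $a'_i=a_{M\lceil i/M\rceil}$. Then $\|a'\|_E\le1$ and $\|a-a'\|_1\le Ma_1$, so $\|a'\|_F\ge c/2$. Identify each successive block of $M$ coordinates with $\{-1,1\}^m$, and let $z^j$ be $a'$ multiplied by the $j$th sign. For fixed $\lambda$, the vectors $\sum\pm\lambda_jz^j$ are rearrangements of each other. We average over the signs, using the triangle inequality in $F$, $s$-concavity in $E$, and Khintchine's inequality in each coordinate. This gives
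\[
\Big\|\sum\lambda_jz^j\Big\|_F\ge c'\|\lambda\|_2,\qquad\Big\|\sum\lambda_jz^j\Big\|_E\le C'\|\lambda\|_2,
\]
with $c',C'>0$ independent of $m$. For any $z$, the sequence $(z_1,0,z_2,0,\dots)$ has $J_E$-norm at most $2\|z\|_E$ and $J_F$-norm at least $\|z\|_F$. So $b_m(\Inj)\ge c'/(2C')$.
\end{proof}

For Orlicz functions we obtain a complete answer, with no $\Delta_2$ condition.

\begin{Cor}\label{co:orlicz}
Let $E=\ell^\Phi$, $F=\ell^\Psi$ and $T\ne0$. Then $\widetilde T$ is superstrictly singular (respectively, cosingular) if and only if $T$ is superstrictly singular (respectively, cosingular) and
\[
\lim_{t\to0}\frac{\Psi(\lambda t)}{\Phi(t)}=0\qquad\text{for every }\lambda>0.
\]
\end{Cor}

\begin{proof}
We check that the displayed condition is equivalent to $F\ll E$. If $\Psi(\lambda t)\le\Phi(t)$ for $t\le\delta$, then $\omega(\delta)\le1/\lambda$. Conversely, let $t\le1$ and $\omega(t)\le1/\mu$. Testing on the vector with $\lfloor1/\Phi(t)\rfloor$ entries equal to $t$ gives $\Psi(\mu t)\le2\Phi(t)$. By convexity, $\Psi(\lambda t)\le(2\lambda/\mu)\Phi(t)$ whenever $\mu\ge\lambda$.
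\end{proof}

\section{The technical lemmas}\label{se:proof}

The first proof uses the Borsuk--Ulam theorem to balance a splitting of an interval, in the spirit of Hobby and Rice \cite{HR}. The interval is parametrized by weights which concentrate, in the limit, on the points farthest from the centre.

\begin{proof}[Proof of Lemma~\ref{le:cut}]
The sphere is compact, there are finitely many choices of indices, and radii depend continuously on the points and on the norm. By approximation we may therefore assume that the norm is smooth and strictly convex. Then $\psi(v)=\frac12\|v\|^2$ is strictly convex and continuously differentiable. Its derivative $D:X\to X^*$ is odd, with $\|Dv\|=\|v\|$ and $\<Dv,v\>=\|v\|^2$.

Fix $\beta\ge1$. For $x\in X^N$ let $c=c(x)$ be the unique minimizer of $\sum_ie^{\beta\psi(x_i-c)}$. Comparison with $c=0$ gives $\psi(x_1-c(x))\le\log N+\max_i\psi(x_i)$. So $c$ is bounded on bounded sets, uniformly in $\beta$. By uniqueness, it is continuous and odd. The positive weights
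\[
\alpha_i(x)=\frac{e^{\beta\psi(x_i-c)}}{\sum_le^{\beta\psi(x_l-c)}}
\]
are continuous and even, and minimality gives $\sum_i\alpha_iD(x_i-c)=0$.

Divide $[0,1]$ into consecutive closed intervals $L_1,\dots,L_N$ of lengths $\alpha_1,\dots,\alpha_N$. For $j=1,\dots,k$ put
\[
\alpha_{ij}(x)=k\,\Big|L_i\cap\Big[\frac{j-1}k,\frac jk\Big]\Big|,\qquad g_j(x)=\sum_i\alpha_{ij}(x)\,D(x_i-c(x)).
\]
Then $\sum_i\alpha_{ij}=1$ and $\sum_j\alpha_{ij}=k\alpha_i$. The maps $g_j$ are continuous and odd, and $g_1+\dots+g_k=0$. The map $(g_1,\dots,g_{k-1})\circ G$ sends $S^{n-1}$ to a space of dimension $(k-1)d\le n-1$. By the Borsuk--Ulam theorem it has a zero. Thus there is a value $x$ of $G$ with $g_j(x)=0$ for all $j$. Choose $i_j$ with $j/k\in L_{i_j}$. Then $1=i_0\le\dots\le i_k=N$, and $\alpha_{ij}=0$ unless $i_{j-1}\le i\le i_j$.

Let $\beta\to\infty$ along a sequence for which the indices $i_j$ are constant and $x$, $c$ and the $\alpha_{ij}$ converge. We use the same letters for the limits; $x$ is still a value of $G$. Put $R=\max_i\|x_i-c\|$. Before passing to the limit we had
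\[
\alpha_{ij}\le k\alpha_i\le k\exp\Big(\beta\big(\psi(x_i-c)-\max_l\psi(x_l-c)\big)\Big).
\]
So in the limit $\alpha_{ij}=0$ unless $\|x_i-c\|=R$. Since also $\sum_i\alpha_{ij}D(x_i-c)=0$, every $c'\in X$ satisfies
\[
R^2=\sum_i\alpha_{ij}\<D(x_i-c),x_i-c'\>\le R\max_{i_{j-1}\le i\le i_j}\|x_i-c'\|.
\]
The $j$th piece therefore has radius at least $R\ge\rad(x)$. The reverse inequality is trivial.
\end{proof}

For the second lemma we need three classical facts, valid over both fields (see \cite{MS}). Let $S$ be the unit sphere of $\ell^2_\nu$ and $\sigma$ its rotation invariant probability measure. Given $\epsilon,\eta>0$ and $m$, if $\nu$ is large enough, then every $1$-Lipschitz function $f:S\to\RR$ with median $M_f$ satisfies:
\begin{itemize}
\item $\sigma\{|f-M_f|\ge\epsilon\}\le\eta$ (L\'evy);
\item $|f-M_f|\le\epsilon$ on the unit sphere of some $m$-dimensional subspace (Milman).
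\end{itemize}
The third fact is Dvoretzky's theorem: if $\dim Z$ is large enough in terms of $\nu$, there is a linear map $A:\ell^2_\nu\to Z$ with
\begin{equation}\label{eq:dvo}
\tfrac12\|h\|_2\le\|Ah\|\le\|h\|_2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{le:max}]
Put $\eta=1/(8K)$. Choose $\nu$ as above, and then $n$ so large that a map $A$ satisfying \eqref{eq:dvo} exists. The functions $f_t(h)=\rho_t(Ah)$ are $1$-Lipschitz on $S$. By (a) and Milman's theorem their medians are at most $2\epsilon$, so
\begin{equation}\label{eq:small}
\sigma\{f_t\ge3\epsilon\}\le\eta.
\end{equation}
It suffices to find $h\in S$ with $\max_tf_t(h)<6\epsilon$. Suppose instead that the sets $S_t=\{f_t\ge6\epsilon\}$ cover $S$.

Split $\{1,\dots,N\}$ into consecutive blocks, ending a block as soon as the union of its sets $S_t$ has measure greater than $\eta$. By \eqref{eq:small}, this measure is then at most $2\eta$. We obtain blocks $B_1,\dots,B_l$, and possibly a remainder whose union has measure at most $\eta$. Hence $(2l+1)\eta\ge1$.

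The function $g_j=\max_{t\in B_j}f_t$ is $1$-Lipschitz, and $\sigma\{g_j\ge6\epsilon\}>\eta$. By L\'evy's inequality its median exceeds $5\epsilon$, and hence $\sigma\{g_j\le4\epsilon\}\le\eta$. Let $s_j$ be the first index of $B_j$. With probability at least $1-2\eta$ we have both $f_{s_j}(h)<3\epsilon$ and $g_j(h)>4\epsilon$, and then $(f_t(h))_t$ has an $\epsilon$-jump inside $B_j$. The expected number of $\epsilon$-jumps is thus at least
\[
(1-2\eta)\,l\ge\frac{(1-2\eta)(1-\eta)}{2\eta}>K.
\]
This contradicts (b).
\end{proof}

\section{Two examples}

The first example shows that the range $p\le2$ in Theorem~\ref{th:exact}(b) cannot be enlarged.

\begin{Prop}\label{pr:complex}
Let the scalars be complex, $2<p<\infty$ and $n\ge2$. Then $b_n(\Inj_{p,q})>n^{1/q-1/p}$ for all sufficiently large $q\le\infty$.
\end{Prop}

\begin{proof}
Choose $\theta>0$ so small that $\epsilon=\sin\theta$ satisfies $3(2\epsilon)^p<\epsilon^2$. Consider the $n$-dimensional space of sequences
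\[
x=\big(t_1,\dots,t_{n-2},\ u_+,u_-,\ w,w_+,w_-,\ 0,0,\dots\big),
\]
where $t_1,\dots,t_{n-2},z,w\in\CC$ are arbitrary and
\[
u_\pm=w-e^{\pm i\theta}z,\qquad w_\pm=e^{\pm i\theta}w\cos\theta.
\]
Normalize $x$ by $\|x\|_{J_\infty}=1$. Then $|w|\le1$. Since $w_\pm-u_\pm=e^{\pm i\theta}(z\pm i\epsilon w)$, the parallelogram law gives $|z|^2+\epsilon^2|w|^2\le1$.

Divide the entries into $n+1$ groups: the single entries $t_j$, the pair $u_+,u_-$, the triple $w,w_+,w_-$, and the final zeros. Fix an increasing set of indices. At most three nonzero increments stay within a group, and each has modulus at most $2\epsilon$. At most $n$ increments pass between groups, and each has modulus at most $1$.

If there are exactly $n$ of the latter, all groups are visited. If the triple is left from $w_\pm$, the $p$th power of that increment is at most $\cos^p\theta\le1-\epsilon^2$. If it is left from its first entry $w$, it was also entered there, and these two increments contribute
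\[
|z|^p+|w|^p\le|z|^2+|w|^2\le2-\epsilon^2.
\]
In all cases $\|x\|_{J_p}^p\le\mu:=n-\epsilon^2+3(2\epsilon)^p<n$. As $\|x\|_{J_q}\ge1$, we get $b_n(\Inj_{p,q})\ge\mu^{-1/p}$, which exceeds $n^{1/q-1/p}$ for large $q$.
\end{proof}

The second example shows that some hypothesis on $E$ is needed in Theorem~\ref{th:op}(ii).

\begin{Prop}\label{pr:exotic}
There are real symmetric norms $E,F$ for which $F\ll E$ fails, although the inclusion $J_E\to J_F$ is superstrictly singular.
\end{Prop}

\begin{proof}
Let $w_k=k!$, and let $\Sigma(m,a)$ be the sum of the $m$ largest numbers $|a_i|$. Omitting the normalizing constants, put
\[
\|a\|_E=\sum_{k\ge1}\frac{\Sigma(w_k^2,a)}{w_k},\qquad
\|a\|_F=\sup_{k\ge1}\frac{\Sigma(w_kw_{k+1},a)}{w_{k+1}}\le\|a\|_E.
\]
Then $\phi_E(w_k^2)\ge w_k$. The vector with $w_kw_{k+1}$ entries equal to $1/w_k$ has $F$-norm at least $1$ and $E$-norm at most $4$. So $F\ll E$ fails.

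Let $V(m,x)$ be the maximum of $\sum|x_{t_j}-x_{s_j}|$ over $m$ nonoverlapping pairs, and put $\rho_k(x)=V(w_kw_{k+1},x)/w_{k+1}$. Then $\|x\|_{J_F}=\sup_k\rho_k(x)$, and
\begin{equation}\label{eq:V}
V(w_k^2,x)\le w_k\qquad\text{if }\|x\|_{J_E}\le1.
\end{equation}
On $J_E^N$ only finitely many $k$ matter in the supremum. It is therefore enough to verify the hypotheses of Lemma~\ref{le:max} for every $\epsilon\in(0,1)$, with constants independent of $N$.

\emph{Condition} (b). Let $\|x\|_{J_E}\le1$ and $\rho_k(x)\ge\epsilon$. Split the pairs that realize $\rho_k(x)$ into $k+1$ consecutive groups of $w_k^2$ pairs. By \eqref{eq:V}, at least $\epsilon(k+1)/2$ groups have sum at least $\epsilon w_k/2$; call them good.

Fix an integer $l>2/\epsilon$, and suppose that $\rho_k(x)\ge\epsilon$ for $l$ values of $k\ge2l/\epsilon$. Each of these values has at least $l$ good groups, and we can select one good group for each value without overlaps. Indeed, take the good group that ends first, discard its value of $k$ and the first good group of every other value, and repeat. The selected pairs give $\|x\|_{J_E}\ge l\epsilon/2>1$, a contradiction. So the number of $k$ with $\rho_k(x)\ge\epsilon$ is bounded in terms of $\epsilon$. The number of $\epsilon$-jumps is at most twice as large.

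\emph{Condition} (a). As $\epsilon$ is arbitrary, we may prove (a) with $12\epsilon$ in place of $\epsilon$. We have $\rho_k(x)\le w_k\|x\|_{J_\infty}$, and $J_E\to J_\infty$ is superstrictly singular by Theorem~\ref{th:op}(i). This takes care of any finite set of values of $k$. Fix an integer $\nu\ge(24/\epsilon^2)^2$ and let $k>5^\nu/\epsilon$. Given $A:\ell^2_\nu\to J_E^N$ as in \eqref{eq:dvo}, it suffices to find a unit vector $h$ with $\rho_k(Ah)\le6\epsilon$.

Write $(Ah)_t=\<h,\gamma_t\>$. Let $\gamma'$ and $\gamma''$ be the step approximations of the $\ell^2_\nu$-valued sequence $\gamma$ with parameters $\epsilon/w_k$ and $2/w_k$. If $\gamma'$ had at least $w_{k+1}^2$ steps, then \eqref{eq:V}, applied to the $\nu$ coordinates of $\gamma$, would give $w_{k+1}^2\epsilon/w_k\le\nu w_{k+1}$, which is false. Next, take a $\frac12$-net of at most $5^\nu$ points in the unit sphere. Each step of $\gamma''$ has inner product greater than $1/w_k$ with some point of the net. So by \eqref{eq:V}, $\gamma''$ has at most $5^\nu w_k^2$ steps. Using \eqref{eq:V} again, we obtain for every unit vector $h$
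\[
\|\<h,\gamma'\>\|_{J_1}\le w_{k+1},\qquad\|\<h,\gamma''\>\|_{J_1}\le5^\nu w_k\le\epsilon w_{k+1}.
\]

Put $\zeta=\gamma'-\gamma''$ and $z=\<h,\zeta\>$. Then $\|\zeta_t\|_2\le3/w_k$ and $\|z\|_{J_1}\le2w_{k+1}$. Since $\int|\<h,v\>|\,d\sigma(h)\ge\|v\|_2/(2\sqrt\nu)$, it follows that
\[
\sum_t\|\zeta_{t+1}-\zeta_t\|_2\le4\sqrt\nu\,w_{k+1}.
\]
For real $a,b$ we have $\frac12|a-b|^2\le\big|a|a|-b|b|\big|\le|a-b|(|a|+|b|)$. The first inequality gives $|a-b|\le2\delta+\big|a|a|-b|b|\big|/\delta$ for any $\delta>0$. Taking $\delta=\epsilon/w_k$, and bounding the increments of the sequence $(z_t|z_t|)$ by its total variation, we obtain
\[
\rho_k(z)\le2\epsilon+\frac{w_k}{\epsilon w_{k+1}}\sum_t|z_{t+1}-z_t|\,(|z_t|+|z_{t+1}|).
\]
As $\int|\<h,u\>\<h,v\>|\,d\sigma(h)\le\|u\|_2\|v\|_2/\nu$, the last term has mean at most $24/(\epsilon\sqrt\nu)\le\epsilon$. So for some unit vector $h$,
\[
\rho_k(Ah)\le\rho_k(\<h,\gamma-\gamma'\>)+\rho_k(z)+\rho_k(\<h,\gamma''\>)\le2\epsilon+3\epsilon+\epsilon=6\epsilon.\qedhere
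\]
\end{proof}

\end{document}
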